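\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[unicode]{hyperref}
\newtheorem*{mtheorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}

\title{The greatest common divisor of a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By turning a dimension into a free parameter, we determine the greatest common divisor of the Gram matrix entries of every rectangular Specht module. This gives all Schaper numbers of rectangles, the exact denominators of monomial integrals over $SU(n)$, and divisibility of the Alon--Tarsi constants by prime powers with quadratically growing exponents.
\end{abstract}

\maketitle

Some integers are far more divisible than their definition suggests.
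The numbers of even and odd Latin squares of order~$4$ differ by $576=2^6\cdot3^2$, and for order~$6$ the difference is $2^{15}\cdot3^5\cdot5^2$.
Each of these is a single entry of a large matrix, the Gram matrix of a Specht module, and one may ask how much of the divisibility is shared by all the entries.

This question appears at the very start of the modular representation theory of symmetric groups.
The determinant of the Gram matrix has been known since 1979 \cite{JM79}, but a formula for the greatest common divisor of its entries is still missing.
In this note we find the formula for all rectangular shapes; for arbitrary shapes the problem remains open.
The proof replaces the number of rows by a variable, extracts linear factors in that variable and only then specialises it.
Parameters are put to a similar use in the `creative microscoping' of Guo and Zudilin \cite{GZ19}.

\section{Gram matrices of rectangular Specht modules}
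\label{sec:gram}

We begin with notation, following James \cite{Ja78}.
Let $\lambda$ be a partition of $N$ with at most $s$ rows, and let $V=\mathbb C^s$ have basis $v_1,\dots,v_s$.
The group $S_N$ permutes the factors of $V^{\otimes N}$ and preserves the bilinear form $\langle\,\cdot\,,\cdot\,\rangle$ for which the basis tensors are orthonormal.
For a tableau $T$ of shape $\lambda$, the tabloid $\{T\}$ is the basis tensor having $v_i$ in the positions listed in row $i$ of~$T$.
With $C_T$ the column group of $T$, put
$$
a_T=\sum_{\sigma\in C_T}\sgn(\sigma)\,\sigma
\quad\text{and}\quad
e_T=a_T\{T\}.
$$
The polytabloids $e_{\pi T}=\pi e_T$ span the Specht module $S^\lambda$, and our object is
$$
g^\lambda=\gcd_{T,T'}\,\langle e_T,e_{T'}\rangle=\gcd_{\pi\in S_N}\langle e_T,\pi e_T\rangle,
$$
with $g^\varnothing=1$.
For a prime $p$, the exponent $\nu_p(\lambda)=\ord_pg^\lambda$ is the \emph{Schaper number} of~$\lambda$.
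It is the index of the first nonzero layer in the Jantzen--Schaper filtration of $S^\lambda$ in characteristic~$p$.
We write $(n^s)$ for the rectangle with $s$ rows and $n$ columns, and $(x)_d=x(x+1)\dotsb(x+d-1)$.

\begin{mtheorem}
For all positive integers $n$ and $s$,
\begin{equation}
g^{(n^s)}=\gcd_h P(h),
\quad\text{where}\quad
P(h)=\prod_{r=0}^{n-1}\frac{(s+r)!\,h_1!\,h_2!\dotsb h_r!}{(r+h_1+h_2+\dots+h_r)!}
\label{eq:main}
\end{equation}
and $h=(h_1,\dots,h_{n-1})$ runs over the tuples of nonnegative integers with sum at most~$s$.
\end{mtheorem}

For instance, $g^{(2^s)}=s!\,(s+1)!/\lcm(1,\dots,s+1)$ and $g^{(3^3)}=24$.
For wide rectangles the best choice of $h$ can be named.
Put $U=\lfloor(s-1)/(p-1)\rfloor$. Then
\begin{equation}
\nu_p\big((n^s)\big)=\sum_{0\le r\le s/(p-1)}\ord_p\frac{(s+r)!}{(pr)!}
\qquad\text{if}\quad n\ge\ord_p\big((pU)!\big).
\label{eq:wide}
\end{equation}
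The condition holds for every odd $p$ when $n\ge s$, and for $p=2$ when $n\ge2s$.
The sum in \eqref{eq:wide} is $s^2/(2(p-1)^2)+O(s\log s)$, and for $p=2$ it equals $s(s-1)/2$.
In particular, $g^{(n^s)}$ does not depend on $n$ once $n\ge2s$; its values for $s=1,\dots,5$ are $1$, $2$, $24$, $192$, $46080$.
Large squares fall outside this range at the prime~$2$, and there a different constant shows up:
\begin{equation}
\nu_2\big((n^n)\big)=\tfrac25n^2+O(n\log n).
\label{eq:square}
\end{equation}

The classical information about $g^\lambda$ is due to James \cite[Lemma~10.4]{Ja78}: if $\lambda$ has $z_j$ parts equal to~$j$, then
\begin{equation}
\prod_jz_j!\ \Big|\ g^\lambda
\qquad\text{and}\qquad
g^\lambda\ \Big|\ \prod_j(z_j!)^j.
\label{eq:james}
\end{equation}
For a rectangle this places $g^{(n^s)}$ between $s!$ and $s!^n$.
Fayers \cite{Fa03} characterised the partitions with $\nu_p(\lambda)\ge2$.
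Jolliffe \cite{Jo20} characterised those with $\nu_2(\lambda)\ge3$ and $\nu_2(\lambda)\ge4$, and gave necessary conditions for $\nu_p(\lambda)\ge3$ when $p$ is odd.
Elementary divisors of the Gram matrices for hooks and for two-row shapes, and their behaviour under conjugation of the shape, were studied by K\"unzer and Nebe \cite{KN03}; see also \cite{KM05}.
To our knowledge, no formula was available for rectangles with both sides unbounded.

The theorem can be read without any representation theory.
Two tableaux $T,T'$ of shape $(n^s)$ define an $s$-regular bipartite multigraph on $n+n$ vertices: the vertices are the columns of $T$ and of $T'$, and each entry is an edge joining the two columns that contain it.
Every such multigraph arises in this way.
The tabloids common to $e_T$ and $e_{T'}$ are the proper edge colourings with $s$ colours, and $\langle e_T,e_{T'}\rangle$ counts them with signs, the sign of a colouring being the product of the signs of the permutations seen at the vertices.
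So \eqref{eq:main} is the largest integer dividing all these signed counts.

For the graph $K_{n,n}$ the signed count is, up to sign, the number of even Latin squares minus the number of odd ones.
Alon and Tarsi \cite{AT92} conjectured that it is nonzero for even $n$; Drisko \cite{Dr97} and Glynn \cite{Gl10} proved this for $n=p+1$ and $n=p-1$ by means of congruences (see also \cite{SW12}).
We say nothing about nonvanishing here.
However, \eqref{eq:wide} and \eqref{eq:square} show that the difference is divisible by a power of $2$ with exponent $\frac25n^2+O(n\log n)$, and by a power of each odd prime $p$ with exponent $n^2/(2(p-1)^2)+O(n\log n)$.
Permuting rows, columns and symbols can only explain exponents linear in~$n$.

Kumar and Landsberg \cite{KL15} related the Alon--Tarsi conjecture to integrals over $SU(n)$, and the theorem has a counterpart there as well.
The Haar integrals over $SU(n)$ of the monomials of degree $ns$ in the matrix entries generate the additive group $D^{-1}\mathbb Z$, where
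\begin{equation}
D=\lcm_h\,\prod_{r=1}^{n-1}\frac{(r+h_1+\dots+h_r)!}{r!\,h_1!\dotsb h_r!}
\label{eq:haar}
\end{equation}
and $h$ has the same range as in \eqref{eq:main}.

From now on we abbreviate $H_r=h_1+\dots+h_r$, with $H_0=0$.
Since $H_r\le s$, each $P(h)$ is an integer, and the main theorem splits into two statements:
\begin{equation}
\ord_p\langle e_T,\pi e_T\rangle\ge\min_h\,\ord_pP(h)
\quad\text{for all primes $p$ and all $\pi\in S_N$},
\label{eq:lower}
\end{equation}
and
\begin{equation}
g^{(n^s)}\mid P(h)\quad\text{for all $h$}.
\label{eq:upper}
\end{equation}
Both are proved in Section~\ref{sec:proof}.
The consequences \eqref{eq:wide}, \eqref{eq:square} and \eqref{eq:haar} are derived in Section~\ref{sec:final}.

\section{Proofs of the two divisibilities}
\label{sec:proof}

Fix a tableau $T$ of shape $(n^s)$, so that $N=ns$.
Its columns have length $s=\dim V$.
Hence $a_T$ kills a basis tensor unless each column carries every $v_i$ exactly once, and in that case it returns $e_T$ times the coefficient of this tensor in $e_T$.
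In other words,
\begin{equation}
a_Tu=\langle e_T,u\rangle\,e_T\qquad\text{for all }u\in V^{\otimes N}.
\label{eq:rank1}
\end{equation}

Call a finite directed graph $G$ \emph{balanced} if at each vertex $w$ the in-degree and the out-degree have a common value $d_w$.
Loops, multiple edges and isolated vertices are allowed.
A \emph{transition} at $w$ is a bijection from the incoming to the outgoing edges at~$w$.
A choice of transitions at all vertices is a permutation $\tau$ of the edges, and we put
$$
J_G(x)=\sum_\tau x^{\cyc\tau},
$$
where $\cyc\tau$ is the number of cycles of $\tau$; a graph without edges has $J_G=1$.
This is the circuit partition polynomial, a version of the Martin polynomial \cite{Ma77,LV83}.

\begin{lemma}
\label{lem:trace}
For each $\pi\in S_N$ there is a balanced graph $G$ with $n$ vertices, all of degree~$s$, such that $\langle e_T,\pi e_T\rangle=\pm J_G(-s)$.
\end{lemma}

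\begin{proof}
A permutation $\tau$ has trace $s^{\cyc\tau}$ on $V^{\otimes N}$ and sign $(-1)^{N-\cyc\tau}$.
By \eqref{eq:rank1},
$$
\langle e_T,\pi e_T\rangle=\tr(\pi a_T)
=\sum_{\sigma\in C_T}\sgn(\sigma)\,s^{\cyc(\pi\sigma)}
=(-1)^N\sgn(\pi)\sum_{\sigma\in C_T}(-s)^{\cyc(\pi\sigma)}.
$$
Take the columns of $T$ as vertices and $1,\dots,N$ as edges, with edge $k$ going from the column of $\pi^{-1}(k)$ to the column of~$k$.
A permutation $\tau$ of the edges comes from a choice of transitions exactly when $\pi^{-1}\tau\in C_T$, so the last sum is $J_G(-s)$.
\end{proof}

The next identity removes a vertex and shifts the variable by one.
It combines two known properties of $J_G$: divisibility by $(x)_{d_v}$ \cite{Ma77,LV83}, and the splitting of $J_G(x+y)$ over balanced subgraphs \cite{EM98}.
In the Gaussian model for $J_G$ \cite{MR11} it corresponds to one step of Gram--Schmidt orthogonalisation, that is, to Bartlett's decomposition of a Wishart matrix.

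\begin{lemma}
\label{lem:peel}
For a balanced graph $G$ and any vertex $v$ of it,
\begin{equation}
J_G(x)=(x)_{d_v}\sum_{G'}J_{G'}(x-1)\prod_{w\ne v}(d_w-d'_w)!,
\label{eq:peel}
\end{equation}
where $G'$ runs over the balanced spanning subgraphs of $G-v$ and $d'_w$ are the degrees in~$G'$.
\end{lemma}

\begin{proof}
Fix the transitions at all vertices other than $v$.
The edges then fall into $d_v$ trails from $v$ to $v$ and some number $c$ of circuits avoiding~$v$.
A transition at $v$ amounts to a permutation of the trails.
Since $\sum_{\sigma\in S_d}x^{\cyc\sigma}=(x)_d$, summation over the transition at $v$ gives $(x)_{d_v}x^c$.

Now expand $x^c=(1+(x-1))^c$, which means marking some of the $c$ circuits and giving each marked one the weight $x-1$.
The marked edges form a balanced spanning subgraph $G'$ of $G-v$.
For a given $G'$, the transition at each $w\ne v$ consists of a transition of $G'$ and an arbitrary bijection between the $d_w-d'_w$ unmarked incoming edges and the $d_w-d'_w$ unmarked outgoing ones.
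The former choices contribute $J_{G'}(x-1)$, and the latter contribute the product of factorials.
\end{proof}

Iterating \eqref{eq:peel} destroys the regularity of the graph, because different vertices lose different numbers of edges.
What saves us is that $v$ is at our disposal, so that we may average over it.

Fix a prime $p$. For $0\le r\le n-1$ and $0\le d\le s$, define
$$
\phi_r(d)=\ord_p\,(-s-r)_d=\ord_p\frac{(s+r)!}{(s+r-d)!}.
$$
Put $M_{n-1}(d)=\phi_{n-1}(d)$ and, for $r\le n-2$,
\begin{equation}
M_r(d)=\phi_r(d)+\min_{0\le k\le d}\big((n-r-1)\ord_pk!+M_{r+1}(d-k)\big).
\label{eq:M}
\end{equation}
Unfolding the recursion, with $k=h_{r+1}$ at step $r$, we obtain
\begin{equation}
M_0(s)=\min_h\bigg(\sum_{r=0}^{n-1}\phi_r(s-H_r)+\sum_{i=1}^{n-1}(n-i)\ord_ph_i!\bigg)
=\min_h\,\ord_pP(h).
\label{eq:M0}
\end{equation}

\begin{lemma}
\label{lem:average}
Let $0\le r\le n-1$, and let $G$ be a balanced graph with $m=n-r$ vertices, all of degree at most~$s$. Then
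$$
\ord_pJ_G(-s-r)\ge\frac1m\sum_wM_r(d_w).
$$
\end{lemma}

\begin{proof}
We use induction on $m$.
For $m=1$ we have $J_G(x)=(x)_d$, where $d$ is the degree of the only vertex, and equality holds.

Let $m\ge2$ and choose a vertex $v$.
Apply \eqref{eq:peel} at $x=-s-r$.
The graphs $G'$ have $m-1=n-r-1$ vertices and are evaluated at $-s-(r+1)$, so the induction hypothesis covers them.
The term indexed by $G'$ therefore has order at least
$$
\sum_{w\ne v}\bigg(\ord_p(d_w-d'_w)!+\frac{M_{r+1}(d'_w)}{m-1}\bigg)
\ge\frac1{m-1}\sum_{w\ne v}\big(M_r(d_w)-\phi_r(d_w)\big),
$$
by \eqref{eq:M}. The right-hand side does not depend on $G'$, hence
$$
\ord_pJ_G(-s-r)\ge\phi_r(d_v)+\frac1{m-1}\sum_{w\ne v}\big(M_r(d_w)-\phi_r(d_w)\big).
$$
This is true for each of the $m$ vertices $v$.
In the arithmetic mean of the $m$ inequalities all the terms $\phi_r$ cancel, and the claim follows.
\end{proof}

For the opposite divisibility we cut the rectangle in two.
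Given a partition $\kappa\subseteq(n^s)$, let $\kappa^*$ be its complement in the rectangle, turned through $180^\circ$, and put
$$
c_\kappa=\prod_{(i,j)\in\kappa}(s+j-i).
$$
We need the following standard facts about Young symmetrisers \cite[Lectures 4 and~6]{FH91}.
Let $a$ be the signed sum over the column group, and $b$ the sum over the row group, of a tableau of shape~$\kappa$.
Then $(ab)^2=\eta\,ab$, where $\eta$ is the product of the hook lengths of $\kappa$.
The image $V_\kappa$ of $ab$ on $V^{\otimes|\kappa|}$ is an irreducible $GL(V)$-module of highest weight $\kappa$ and dimension $c_\kappa/\eta$.
In particular, $ab$ has trace $c_\kappa$ on $V^{\otimes|\kappa|}$.

\begin{lemma}
\label{lem:cut}
For every $\kappa\subseteq(n^s)$, the number $g^{(n^s)}$ divides $c_\kappa\,g^{\kappa^*}$.
\end{lemma}

\begin{proof}
Let $X$ be the set of entries of $T$ inside $\kappa$ and $Y$ the set of the other entries, so that $V^{\otimes N}=V^{\otimes X}\otimes V^{\otimes Y}$.
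Let $a$ and $b$ refer to the part of $T$ inside $\kappa$, and let $k_1\ge\dots\ge k_n\ge0$ be the column lengths of~$\kappa$.

Below, $I$ and $K$ run over the $n$-tuples of subsets of $\{1,\dots,s\}$ of sizes $k_1,\dots,k_n$.
Define $e_I\in V^{\otimes X}$ by placing the vectors $v_i$, $i\in I_j$, in increasing order down column $j$ of $\kappa$ and applying~$a$.
The $e_I$ are pairwise orthogonal, satisfy $\langle e_I,e_I\rangle=\prod_jk_j!$, and form a basis of the $GL(V)$-module $L=aV^{\otimes X}$.
As in \eqref{eq:rank1}, we have $au=\sum_I\langle e_I,u\rangle e_I$ for $u\in V^{\otimes X}$.
Laplace expansion in each column gives
$$
e_T=\sum_Ie_I\otimes f_I,
$$
where $f_I\in V^{\otimes Y}$ is built, up to sign, in the same way from the complements of the sets~$I_j$.

Take any permutation $\pi$ of $Y$, and define operators $B$ and $Q$ on $L$ by
$$
Be_K=\sum_I\langle e_I,be_K\rangle\,e_I=ab\,e_K,
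\qquad
Qe_I=\sum_K\langle f_I,\pi f_K\rangle\,e_K.
$$
Then
\begin{equation}
\langle e_T,b\pi e_T\rangle=\sum_{I,K}\langle e_I,be_K\rangle\langle f_I,\pi f_K\rangle=\tr(QB).
\label{eq:QB}
\end{equation}
Since $ab$ ma $V^{\otimes X}$ onto $V_\kappa\subseteq L$, the image of $B$ lies in $V_\kappa$ and $\tr B=c_\kappa$.

Next, for $u\in L$ we have
$$
\Big(\prod_jk_j!\Big)Qu=\sum_K\langle e_T,u\otimes\pi f_K\rangle\,e_K.
$$
The right-hand side is a contraction of $u\otimes\pi e_T$ with the linear form $\langle e_T,\cdot\,\rangle$.
This form is a product of determinants, and both it and the tensor $\pi e_T$ are $SL(V)$-invariant.
Hence $Q$ commutes with $SL(V)$, and so with $GL(V)$.
The weight space of weight $\kappa$ in $L$ is spanned by $e_{I^0}$, where $I^0_j=\{1,\dots,k_j\}$.
Consequently $e_{I^0}$ generates $V_\kappa$ and is an eigenvector of $Q$, with eigenvalue $\langle f_{I^0},\pi f_{I^0}\rangle$.
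Thus $Q$ acts on $V_\kappa$ by this scalar, and \eqref{eq:QB} becomes
$$
\langle e_T,b\pi e_T\rangle=c_\kappa\,\langle f_{I^0},\pi f_{I^0}\rangle.
$$

The left-hand side is a sum of inner products of polytabloids of shape $(n^s)$, so it is divisible by $g^{(n^s)}$.
After the relabelling $v_i\mapsto v_{s+1-i}$, the tensor $\pm f_{I^0}$ is a polytabloid of shape $\kappa^*$.
Taking the greatest common divisor over $\pi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the main theorem]
Lemma~\ref{lem:trace} and the case $r=0$ of Lemma~\ref{lem:average} give $\ord_p\langle e_T,\pi e_T\rangle\ge M_0(s)$.
By \eqref{eq:M0}, this is \eqref{eq:lower}.

Now fix $h$, and let $\kappa$ have column lengths $s-H_0,s-H_1,\dots,s-H_{n-1}$.
Multiplying column by column, we find
$$
c_\kappa=\prod_{r=0}^{n-1}\frac{(s+r)!}{(r+H_r)!}.
$$
The partition $\kappa^*$ has column lengths $H_{n-1},\dots,H_1$, so it has exactly $h_i$ parts equal to $n-i$ for $i=1,\dots,n-1$.
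By \eqref{eq:james}, $g^{\kappa^*}$ divides
$$
\prod_{i=1}^{n-1}h_i!^{\,n-i}=\prod_{r=0}^{n-1}h_1!\dotsb h_r!.
$$
Hence $c_\kappa g^{\kappa^*}$ divides $P(h)$, and Lemma~\ref{lem:cut} gives \eqref{eq:upper}.
\end{proof}

\section{Consequences and concluding remarks}
\label{sec:final}

We first derive \eqref{eq:wide}.
Listing the multiples of $p$ between $pr$ and $s+r$, we write its right-hand side as $\sum_{i\ge1}\Sigma_i$, where
$$
\Sigma_i=\sum_{0\le r\le R_i}\ord_p\big(p(r+i)\big),
\qquad R_i=\bigg\lfloor\frac{s-pi}{p-1}\bigg\rfloor.
$$
Because $R_i+i\le U$ and $U\le\ord_p((pU)!)\le n$, we have $R_i\le n-1$ and $\Sigma_i\le n$.
The tuple with $H_r=\min(s,r(p-1))$ has all $h_r<p$, and for it $\ord_pP(h)=\sum_i\Sigma_i$.
It remains to see that no other tuple gives less.

For an arbitrary $h$,
$$
\ord_p\frac{(s+r)!}{(r+H_r)!}\ge\sum_{\substack{i\ge1\\ r+H_r<p(r+i)\le s+r}}\ord_p\big(p(r+i)\big).
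$$
Therefore $\ord_pP(h)\ge\sum_{i\ge1}(A_i+B_i)$, where $A_i$ is the sum of those terms of $\Sigma_i$ for which $r+H_r<p(r+i)$, and $B_i$ is the number of indices $r\le n-1$ with $\ord_p(h_1!\dotsb h_r!)\ge i$.
If no term of $\Sigma_i$ is missing from $A_i$, then $A_i=\Sigma_i$.
Otherwise let $t\le R_i$ be the index of the first missing term.
Each earlier term is at least~$1$, so $A_i\ge t$.
Moreover $H_t\ge t(p-1)+pi$, which forces
$$
\ord_p(h_1!\dotsb h_t!)\ge\sum_{k=1}^t\bigg\lfloor\frac{h_k}p\bigg\rfloor\ge\frac{H_t-t(p-1)}p\ge i,
$$
and so $B_i\ge n-t$. Then $A_i+B_i\ge n\ge\Sigma_i$.
This proves \eqref{eq:wide}.

The ranges stated after \eqref{eq:wide} follow from $\ord_p((pU)!)\le p(s-1)/(p-1)^2$, and the asymptotics from $\ord_pk!=k/(p-1)+O(\log(k+1))$.
For $p=2$, the product $\prod_{r=0}^s(s+r)!/(2r)!$ equals $1$ at $s=1$.
When $s$ increases by one it is multiplied by $(2s+1)!/s!$, a number of $2$-adic order~$s$.
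Its order is therefore $s(s-1)/2$.

\medskip
For \eqref{eq:square}, let $\beta(k)$ be the sum of the binary digits of $k$, so that $\ord_2k!=k-\beta(k)$.
With $s=n$ we get, uniformly in~$h$,
$$
\ord_2P(h)=n^2-W(h)+O(n\log n),
\qquad W(h)=\sum_{i=1}^{n-1}(n-i)\beta(h_i).
$$
Since $h_i\ge2^{\beta(h_i)}-1$,
$$
(n-i)\beta(h_i)-\frac{2n}5h_i
\le\sum_{0\le t<\beta(h_i)}\Big(n-i-\frac{2n}5\,2^t\Big)
\le\Big(\frac{3n}5-i\Big)_++\Big(\frac n5-i\Big)_+,
$$
where $y_+=\max(y,0)$.
Summing over $i$ and using $\sum_ih_i\le n$, we obtain
$$
W(h)\le\frac{2n^2}5+\frac{9n^2}{50}+\frac{n^2}{50}=\frac{3n^2}5.
$$
On the other hand, put $k=\lfloor n/5\rfloor$ and take $h_i=3$ for $i\le k$, $h_i=1$ for $k<i\le3k$, and $h_i=0$ afterwards.
This tuple has sum $5k\le n$ and $W(h)=3n^2/5+O(n)$, and \eqref{eq:square} follows.

\medskip
To obtain \eqref{eq:haar}, note that the integrals of the monomials of degree $N=ns$ are the matrix entries of $\int_{SU(n)}\gamma^{\otimes N}d\gamma$, the projection of $(\mathbb C^n)^{\otimes N}$ onto its invariants.
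By Schur--Weyl duality this projection is
$$
\frac1\eta\sum_{\sigma\in S_N}\chi^{(s^n)}(\sigma)\,\sigma,
\qquad\text{where}\quad
\eta=\prod_{r=0}^{n-1}\frac{(s+r)!}{r!}
$$
is now the hook product of the rectangle and $\chi^\lambda$ is the character of $S^\lambda$.
Invariance under the diagonal torus shows that nonzero entries occur only between basis tensors in which each of the $n$ indices appears $s$ times.
These tensors form a single $S_N$-orbit, and one of them, say $u$, has stabiliser $C_T$.
Since $\chi^{(s^n)}=\sgn\cdot\chi^{(n^s)}$, the entry at $(\pi u,u)$ equals
$$
\frac1\eta\sum_{\sigma\in C_T}\chi^{(s^n)}(\pi\sigma)
=\frac{\sgn(\pi)}\eta\,\chi^{(n^s)}(\pi a_T)
=\frac{\sgn(\pi)}\eta\,\langle e_T,\pi e_T\rangle,
$$
by \eqref{eq:rank1} restricted to $S^{(n^s)}$.
The integrals thus generate $(g^{(n^s)}/\eta)\mathbb Z$.
Each $\eta/P(h)$ is the product of multinomial coefficients displayed in \eqref{eq:haar}, so $\eta/g^{(n^s)}=D$ by the main theorem.

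\medskip
The recursion \eqref{eq:M} computes any Schaper number of a rectangle in $O(ns^2)$ arithmetic operations.
It also has a bearing on other shapes.
Fayers \cite{Fa03} showed that, when the rows of a partition are split between two smaller partitions, its Schaper number is at least the sum of theirs.
The first half of \eqref{eq:james} can therefore be sharpened to
$$
\prod_jg^{(j^{z_j})}\ \Big|\ g^\lambda,
$$
with every factor on the left now explicit.
This is not always an equality: Lemma~\ref{lem:cut} with $\kappa=(1)$ and $n=s=3$ shows that $8\mid g^{(3,3,2)}$, whereas $g^{(3,3)}g^{(2)}=2$.
The averaging in Lemma~\ref{lem:average} relies on all columns being interchangeable, and we do not know what should replace it when their lengths differ.

\end{document}
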